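\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{observation}[thm]{Observation}
\newtheorem{claim}[thm]{Claim}
\newcommand{\One}{\mathds{1}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\cb}{\overline{c}}
\newcommand{\en}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dg}{\mathbf{e}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\allowdisplaybreaks

\begin{document}

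\title[Diffusion coefficients of the Kob-Andersen model]{Smoothness and monotonicity of the diffusion coefficients in the Kob-Andersen model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how the bulk diffusion and self-diffusion coefficients of the Kob-Andersen model, a lattice gas with degenerate rates describing glassy dynamics, depend on the density. For all parameters $2\le k\le d$ we prove that both are infinitely differentiable on $[0,1)$, with a strictly negative derivative on $(0,1)$. Thus transport in this model has no singularity of any finite order below full packing. The monotonicity holds for all lattice gases with monotone constraints, and the smoothness for all those satisfying a finite-size criterion.
\end{abstract}

\maketitle

\section{Introduction}

In the Kob-Andersen (KA) model \cite{KA}, particles on $\zz^d$ perform nearest neighbor jumps under the exclusion rule, and a jump is permitted only if the particle has at least $k$ empty neighbors at its starting point and at its destination. The model is the main example of a cooperative \emph{kinetically constrained lattice gas} (KCLG). Its equilibrium measures are Bernoulli product measures, so any transition it may have must be dynamical. Transport at density $\rho$ is described by two numbers: the \emph{diffusion coefficient} $D(\rho)$, which appears in the hydrodynamic equation
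\begin{equation}\label{eq:HE}
\partial_t\rho=\nabla\cdot\left(D(\rho)\nabla\rho\right),
\end{equation}
and the \emph{self-diffusion coefficient} $D_s(\rho)$ of a tagged particle.

The question that has driven the study of this model is whether it has a dynamical glass transition. The simulations of \cite{KA} suggested that for $k=d=3$ diffusion stops at a density close to $0.88$. We now know that it does not. For $2\le k\le d$ and all $\rho<1$ the process is ergodic \cite{TBF,CMRT}, its relaxation time is diffusive \cite{MST}, and $D_s(\rho)>0$ \cite{BT,ES}. Shapira \cite{Sha} derived \eqref{eq:HE} for the model with vanishing soft constraints, proved that $D(\rho)>0$, and found the order of its decay as $\rho\to1$.

These results show that the coefficients do not vanish. They leave room for a jump, a kink, or a weaker singularity, for instance at the density where simulations see the dramatic slowdown. It is asked in \cite[Section 6]{Sha} whether $D$ is continuous, whether it is smooth, and whether it is decreasing. We answer the three questions affirmatively, for $D$ as well as for $D_s$.

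Smoothness in the density was proved by Landim, Olla and Varadhan \cite{LOV} for the self-diffusion coefficient of the simple exclusion process, and by Bernardin \cite{Ber} for the diffusion coefficient of lattice gases whose rates are bounded away from zero. See \cite{GGMN} for particles in continuous space. For one particle in a static degenerate medium, the supercritical percolation cluster, it was obtained by Gu and Zhao \cite{GZ}. We are not aware of a published regularity result for a cooperative KCLG. These models are non-gradient \cite{Sha}, and their coefficients are accessible only through infinite dimensional variational problems \cite{Spo,ShaT,AKM}.

The method of \cite{LOV,Ber} expands functions in orthogonal polynomials, and uses that the Dirichlet form controls that of an unconstrained exclusion process. Here this control is lost. Take $k=d=2$, and consider the indicator that a given $2\times n$ rectangle is full. The unconstrained dynamics can change this function along order $n$ edges, while the KA dynamics can only act at the four corners. Hence on polynomials of degree $2n$ the ratio of the two Dirichlet forms can be of order $n$.

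Our main estimate says that this is essentially the worst case: in every dimension the ratio is at most $n^{1+o(1)}$. The exponent matters. Truncating a function around degree $n$ creates an error of $n^{-2}$ times its unconstrained energy, so an exponent smaller than $2$ allows us to absorb the error, in the manner of Agmon's estimates \cite{Agm}. Polynomials of degree $n$ then solve the variational problem up to a stretched exponential error. The resulting approximations are analytic in complex neighborhoods that shrink only polynomially, and smoothness follows. The monotonicity has a separate and short proof, in which a test function is carried from one density to another by deleting particles at random.

\section{Model and main results}

Let $d\ge2$ and $\Omega=\{0,1\}^{\zz^d}$, where $\eta(x)=1$ means that $x$ is occupied. By a \emph{KCLG} we mean a translation invariant family of local functions $c_b:\Omega\to[0,\infty)$, indexed by the undirected edges of $\zz^d$, such that $c_b$ does not depend on the occupation of the endpoints of $b$. The generator is
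\[
\mathcal{L}f=\sum_b c_b\nabla_bf,\qquad\nabla_bf(\eta)=f(\eta^b)-f(\eta),
\]
where $\eta^b$ is obtained by exchanging the contents of the two endpoints. It is reversible for the Bernoulli product measures $\mu_\rho$. We call the model \emph{monotone} if each $c_b$ is a nonincreasing function of $\eta$. In the KA model, $c_{x,y}=1$ if each of $x$ and $y$ has at least $k-1$ empty neighbors outside $\{x,y\}$, and $c_{x,y}=0$ otherwise.

We will treat the two coefficients together. Put
\[
\xi_x=\frac{\eta(x)-\rho}{\sqrt{\rho(1-\rho)}},\qquad\xi_S=\prod_{x\in S}\xi_x\quad(S\subset\zz^d\text{ finite}).
\]
\begin{itemize}
\item In the \emph{bulk case} we set $\nu=\mu_\rho$ and $\zeta_x=\xi_x$. The functions $\xi_S$ form an orthonormal basis of $L^2(\nu)$.
\item In the \emph{tagged case} a configuration also specifies the position $X$ of one particle. We use the infinite measure $\nu=\sum_x\delta_x\otimes\mu_\rho(\,\cdot\mid\eta(x)=1)$, and set $\zeta_x=\One_{X=x}$. The functions $\One_{X=x}\,\xi_S$ with $x\notin S$ form an orthonormal basis.
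\end{itemize}
In both cases the \emph{degree} of a basis element is $|S|$, and a \emph{local function} is a finite linear combination of basis elements. A permutation $\pi$ of finitely many sites acts on configurations by moving the contents of the sites, including the tag, and we write $\nabla_\pi f=f\circ\pi-f$. Permutations, and the translations $\tau_x$, preserve $\nu$ and permute the basis elements of each degree. Since two particles never exchange places, the effective rates are
\[
\cb_{x,y}=c_{x,y}\,(1-\eta(x)\eta(y)).
\]
An exchange along $b$ is \emph{legal} if $\cb_b>0$.

A \emph{field} is an element $u=(u_1,\dots,u_d)$ of $L^2(\nu)^d$. We write
\[
\norm{u}^2=\sum_{\alpha=1}^d\nu[u_\alpha^2],\qquad Q(u)=\sum_{\alpha=1}^d\nu[\cb_{0,e_\alpha}u_\alpha^2].
\]
Fix a unit vector $a\in\rr^d$, and for local $f$ define the fields
\[
\omega_\alpha=a_\alpha(\zeta_0-\zeta_{e_\alpha}),\qquad(\grad f)_\alpha=\sum_{x\in\zz^d}\nabla_{0,e_\alpha}\tau_xf.
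\]
The quantity
\begin{equation}\label{eq:var}
\frac12\inf_{f\text{ local}}Q(\omega+\grad f)
\end{equation}
is denoted $D(\rho)$ in the bulk case and $D_s(\rho)$ in the tagged case. It is the quadratic form of the diffusion matrix, or of the self-diffusion matrix, evaluated at $a$. In the bulk case $\cb$ may be replaced by $c$, and \eqref{eq:var} is the usual variational formula \cite{Spo,Sha}. In the tagged case, splitting according to $X$ and translating the tag to the origin gives the formula of \cite{SpoT,BT}, normalized so that the limiting Brownian motion has variance $2D_st$ in direction $a$. For the KA model both matrices are scalar by the lattice symmetries, so the choice of $a$ is irrelevant.

Finally, for $\varepsilon\in[0,1]$ let $D^{(\varepsilon)}$ be the diffusion coefficient of the KA model with soft constraints $c_b+\varepsilon(1-c_b)$.

\begin{thm}\label{thm:main}
Consider the KA model with $2\le k\le d$, and let $I\subset(0,1)$ be a compact interval.
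\begin{enumerate}
\item $D$ and $D_s$ extend to $C^\infty$ functions on $[0,1)$. For every $\beta>2$ there exists $C$ such that
\begin{equation}\label{eq:gevrey}
|\partial_\rho^mD(\rho)|+|\partial_\rho^mD_s(\rho)|\le C^{m+1}(m!)^\beta\qquad(m\ge0,\ \rho\in I).
\end{equation}
\item For all $\rho\in(0,1)$,
\[
D'(\rho)\le-\frac{D(\rho)(1-D(\rho))}{\rho(1-\rho)}<0,\qquad D_s'(\rho)\le-\frac{D_s(\rho)}{1-\rho}<0.
\]
\item On $I$ we have $0\le D^{(\varepsilon)}-D\le C\varepsilon$, and as $\varepsilon\to0$ each derivative of $D^{(\varepsilon)}$ converges uniformly to the corresponding derivative of $D$.
\end{enumerate}
\end{thm}

In particular, $D$ coincides with the coefficient $\lim_{\varepsilon\to0}D^{(\varepsilon)}$ of the hydrodynamic limit in \cite{Sha}. The theorem is a consequence of two general results.

\begin{thm}\label{thm:mono}
For every monotone KCLG, $D(\rho)$ and $D_s(\rho)/(1-\rho)$ are nonincreasing on $(0,1)$. For the KA model and $\rho'<\rho$ we have, in addition,
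\begin{equation}\label{eq:strict}
D(\rho)\le\lambda D(\rho')+(1-\lambda)D(\rho')^2,\qquad\lambda=\frac{\rho'(1-\rho)}{\rho(1-\rho')}.
\end{equation}
\end{thm}

The second result needs some geometry. Intervals of sites or of indices are always intervals of integers. Given $L$, divide $\zz^d$ into \emph{blocks} $B_i=Li+[0,L)^d$, $i\in\zz^d$, and write $B_J=\bigcup_{i\in J}B_i$. Set
\[
V_i=B_{i+\{0,1\}^d},\qquad W_i=B_{i+[-3,3]^d}.
\]
The cube $V_i$ has an upper and a lower \emph{collar}, given by the sets of indices
\[
C_i^+=i+\left(\{0,1,2\}^d\setminus\{0,1\}^d\right),\qquad C_i^-=i+\left(\{-1,0,1\}^d\setminus\{0,1\}^d\right).
\]
Given $\mathcal{G}\subseteq\{0,1\}^{B_0}$, a block is \emph{good} if its occupation, translated to $B_0$, belongs to $\mathcal{G}$, and \emph{bad} otherwise. For this purpose the tagged particle counts as an ordinary one. Let $G_i^\pm$ be the event that all blocks of $C_i^\pm$ are good.

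\begin{defn}[corner condition]\label{def:corner}
A KCLG satisfies the \emph{corner condition} if for every $\rho_1<1$ and $\delta>0$ there exist $L$ and $\mathcal{G}$ such that:
\begin{enumerate}
\item $\mu_\rho(B_0\text{ is bad})\le\delta$ for all $\rho\in[0,\rho_1]$;
\item for every configuration $\eta\in G_0^+\cup G_0^-$, with or without a tag, and every edge $b$ of $V_0$, some sequence of legal exchanges inside $W_0$ leads from $\eta$ to $\eta^b$.
\end{enumerate}
\end{defn}

No bound on $L$ or on the length of the sequence is required, and the model need not be monotone. We verify the condition for the KA model in Appendix \ref{sec:appendix}.

\begin{thm}\label{thm:smooth}
Assume the corner condition. Then $D$ and $D_s$ extend to strictly positive $C^\infty$ functions on $[0,1)$, and satisfy \eqref{eq:gevrey} for every $\beta>2$ and compact $I\subset(0,1)$. Moreover, for every $\gamma<1/2$ and $\rho_0<1$, restricting \eqref{eq:var} to functions of degree at most $n$ increases it by at most $Ce^{-n^\gamma}$, uniformly in $\rho\in(0,\rho_0]$.
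\end{thm}

The heart of its proof is the following comparison inequality.

\begin{prop}\label{prop:comp}
Assume the corner condition, and fix $\rho_0<1$. There is a nondecreasing sequence $\kappa_n=n^{1+o(1)}$ such that, in both the bulk and the tagged case,
\begin{equation}\label{eq:comp}
\norm{u}^2\le\kappa_nQ(u)
\end{equation}
whenever $\rho\in(0,\rho_0]$, $n\ge1$, and $u=t\omega+\grad f$ with $t\in\rr$ and $f$ local of degree at most $n$.
\end{prop}

\section{Proof of the monotonicity}

Fix $\rho'<\rho$, and mark with a prime the objects defined at density $\rho'$. Given $\eta$, let $\eta'\le\eta$ be obtained by keeping each particle independently with probability $\rho'/\rho$. The tagged particle, if there is one, is always kept. This transforms $\nu$ into $\nu'$. The operator
\[
\cT f(\eta)=\mathbb{E}[f(\eta')\mid\eta]
\]
preserves local functions and commutes with permutations and translations, so $\cT\grad f=\grad\cT f$. A direct computation gives $\cT\xi'_S=\lambda^{|S|/2}\xi_S$. Writing $c_\alpha=c_{0,e_\alpha}$, Jensen's inequality and $c_\alpha(\eta)\le c_\alpha(\eta')$ imply
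\begin{equation}\label{eq:thin}
c_\alpha(\cT v)^2\le\cT(c_\alpha v^2).
\end{equation}

We start with the bulk case. If $u'=\omega'+\grad f$, then $u=\lambda^{-1/2}\cT u'$ is a competitor in \eqref{eq:var} at density $\rho$. The function $u'_\alpha$ changes sign under the exchange of $0$ and $e_\alpha$. Therefore, for some $v_\alpha$ which does not depend on these two sites,
\[
u'_\alpha=(\xi'_0-\xi'_{e_\alpha})v_\alpha,\qquad u_\alpha=(\xi_0-\xi_{e_\alpha})\cT v_\alpha.
\]
By \eqref{eq:thin},
\begin{equation}\label{eq:thin2}
D(\rho)\le\sum_\alpha\mu_\rho[c_\alpha(\cT v_\alpha)^2]\le\sum_\alpha\mu_{\rho'}[c_\alpha v_\alpha^2]=\tfrac12Q'(u'),
\end{equation}
and minimizing over $f$ yields $D(\rho)\le D(\rho')$.

For the KA model let $J_\alpha=c_\alpha v_\alpha$. Since $c_\alpha(\eta)=1$ implies $c_\alpha(\eta')=1$, we have $c_\alpha\cT v_\alpha=c_\alpha\cT J_\alpha$. Expanding $J_\alpha$ in the basis $\xi'_S$, the first inequality of \eqref{eq:thin2} gives
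\[
D(\rho)\le\sum_\alpha\mu_\rho[(\cT J_\alpha)^2]\le\lambda\sum_\alpha\mu_{\rho'}[J_\alpha^2]+(1-\lambda)\sum_\alpha\mu_{\rho'}[J_\alpha]^2.
\]
Let $f$ run along a minimizing sequence. Then $\sum_\alpha\mu_{\rho'}[J_\alpha^2]\to D(\rho')$. In the Hilbert space defined by the form $\frac12Q'$, the field $u'$ converges to the component of $\omega'$ orthogonal to the gradients. Its scalar product with the field $\omega'$ of direction $e_\alpha$ is $\mu_{\rho'}[J_\alpha]$. Hence the vector $(\mu_{\rho'}[J_\alpha])_\alpha$ converges to the diffusion matrix applied to $a$, which is $D(\rho')a$. This proves \eqref{eq:strict}.

In the tagged case $\cT\omega'=\omega$, so we use the competitor $u=\cT u'$. We compare $Q(u)$ with $Q'(u')$ separately for each $\alpha$ and each value of $X$. If $X\notin\{0,e_\alpha\}$, then as above $u'_\alpha=(\xi'_0-\xi'_{e_\alpha})v$ and $u_\alpha=\sqrt\lambda(\xi_0-\xi_{e_\alpha})\cT v$, so by \eqref{eq:thin} the contribution is multiplied by at most $\lambda$. If $X$ is one endpoint of the edge, only configurations in which the other endpoint is empty contribute. On these, $u_\alpha=\cT v$, where $v$ is $u'_\alpha$ evaluated with that endpoint empty. By \eqref{eq:thin} the contribution is multiplied by at most $(1-\rho)/(1-\rho')$. This factor is larger than $\lambda$, so
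\[
D_s(\rho)\le\frac{1-\rho}{1-\rho'}\,D_s(\rho'),
\]
which completes the proof of Theorem \ref{thm:mono}. \qed

\section{Proof of the comparison inequality}

Throughout the section we fix $\rho_0<1$, take $\rho\in(0,\rho_0]$, and set
\[
\rho_*=\frac{1+\rho_0}2,\qquad\rho_1=\frac{1+\rho_*}2.
\]
Constants may depend on the model and on $\rho_0$, but not on $\rho$. For a box $\Lambda$ and $g\in L^2(\nu)$ let
\[
\en_\Lambda(g)=\sum_{b\subset\Lambda}\nu[\cb_b(\nabla_bg)^2].
\]

The proof has three parts. We first construct blocks which are very likely to be good, and next to which any permutation is cheap. We then show that a polynomial of degree $n$ cannot concentrate on configurations with many more than $n$ bad blocks. Finally, we show that concentrating on configurations with even one bad block costs energy $n^{-o(1)}$.

\subsection{Multistep moves at all scales}

As in \cite{MST,ES,Sha}, we build long moves out of short ones. Our moves are fixed sequences of permutations, so the only path estimate we need is the following.

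\begin{observation}\label{obs:path}
Let $\pi=\pi_T\cdots\pi_1$, let $E$ be an event, and put $E_t=\pi_{t-1}\cdots\pi_1E$. By telescoping and the invariance of $\nu$,
\[
\norm{\One_E\nabla_\pi g}\le\sum_{t=1}^T\norm{\One_{E_t}\nabla_{\pi_t}g}.
\]
Also, any permutation of a box $\Lambda$ is a product of at most $|\Lambda|^2$ exchanges along edges of $\Lambda$, as seen by sorting along a Hamiltonian path.
\end{observation}

\begin{defn}[down-set and band]
Order $\nn^d=\{0,1,\dots\}^d$ coordinatewise. A finite set $A\subset\nn^d$ is a \emph{down-set} if $0\le i'\le i\in A$ implies $i'\in A$. Its \emph{band} is
\[
\partial A=(A+\{0,1,2\}^d)\setminus A.
\]
We write $\dg=(1,\dots,1)$, and $[0,i]$ for the down-set $\{i':0\le i'\le i\}$.
\end{defn}

\begin{observation}\label{obs:band}
If $i$ is a maximal element of a down-set $A$, then
\[
(i+\{0,1,2\}^d)\setminus\{i\}\subseteq\partial A,\qquad\partial(A\setminus\{i\})\subseteq(\partial A\cup\{i\})\setminus\{i+2\dg\}.
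\]
Indeed, $i$ is the only element $i'\in A$ with $i'\ge i$. Every down-set contained in $A$ can be reached by deleting maximal elements one at a time.
\end{observation}

\begin{lem}\label{lem:scales}
Let $N=2\cdot3^d$. There exist $L_0$ and, for each $h\ge0$, a notion of good block of side $L_h=L_0N^h$, such that:
\begin{enumerate}
\item under $\mu_{\hat\rho}$, for every $\hat\rho\in[0,\rho_1]$, a block is bad with probability at most $e^{-2^h}$;
\item for every $i$, every permutation $\pi$ of $V_i$, and every $g\in L^2(\nu)$,
\begin{equation}\label{eq:move}
\nu\big[\One_{G_i^\pm}(\nabla_\pi g)^2\big]\le K_h\,\en_{W_i}(g),\qquad K_h\le e^{C(h+1)^2}.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
At level $0$ use the corner condition with $\delta=e^{-1}N^{-2d}$. Declare a block of level $h+1$ good if at most one of its $N^d$ blocks of level $h$ is bad. The probabilities $p_h$ of being bad satisfy $N^{2d}p_{h+1}\le(N^{2d}p_h)^2$, which gives the first point.

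For the second point we may take $i=0$. The events $G_0^\pm$ are invariant under permutations of $V_0$. By Observation \ref{obs:path} it is thus enough to treat an exchange along one edge $b$ of $V_0$, at the price of a factor $|V_0|^4$.

At level $0$, take the sequence in Definition \ref{def:corner} without repeated configurations. Its length is at most $|W_0|!$, and the positive rates are bounded below. So, on $G_0^\pm$,
\[
(\nabla_bg)^2\le C\sum_{\sigma}\sum_{b'\subset W_0}\big(\cb_{b'}(\nabla_{b'}g)^2\big)\circ\sigma,
\]
where $\sigma$ runs over the permutations of $W_0$. Integrating shows that $K_0<\infty$.

We now pass from level $h$ to level $h+1$, using indices of level $h$. The large cube $V_0$ consists of the blocks $[0,2N)^d$. If its upper collar is good, fewer than $3^d$ blocks in $[0,3N)^d\setminus[0,2N)^d$ are bad. This set contains the $3^d$ disjoint bands
\[
\partial[0,s)^d,\qquad s=2N,2N+2,\dots,3N-2,
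\]
so one of them is entirely good. Fix $s$, and work on the event that its band is good.

We slide the band inwards. Suppose that all blocks of $\partial A$ are good, and let $j$ be maximal in $A$. First swap the contents of $B_j$ and $B_{j+\dg}$ by translation. This is a permutation of $V_j$, and $G_j^+$ holds. Afterwards all blocks of $j+\{0,1,2\}^d$ are good, except possibly $j+\dg$. Next swap $B_{j+\dg}$ and $B_{j+2\dg}$. This is a permutation of $V_{j+\dg}$, and $G^-_{j+\dg}$ holds. By Observation \ref{obs:band} the band of $A\setminus\{j\}$ is now good. The blocks of $A\setminus\{j\}$ have neither been moved nor used in a collar.

Choose $i\in[0,2N-2]^d$ with $b\subset V_i$, and slide the band from $[0,s)^d$ to $[0,i+\dg]$ in a fixed order. The collar $C_i^+$ is now good. Exchange along $b$, and undo the swaps in reverse order. The product of all these permutations is the exchange along $b$. There are at most $T=4(3N)^d+1$ of them, and each is applied on an event for which \eqref{eq:move} holds at level $h$. All the boxes $W_j$ involved lie in the box $W_0$ of level $h+1$.

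The lower collar is treated in the same way, reflecting the indices and exchanging the roles of $+$ and $-$. Summing over $s$ and using Observation \ref{obs:path},
\[
K_{h+1}\le(2L_{h+1})^{4d}\,3^dT^2K_h,
\]
which implies the bound on $K_h$.
\end{proof}

\subsection{Polynomials and rare blocks}

\begin{lem}\label{lem:rare}
Consider $M$ events which depend on the occupation of distinct blocks, each with $\mu_\rho$-probability at most $p$. Let $Y$ be the number of those that occur. If $g$ has degree at most $n$, then
\[
\nu[2^Yg^2]\le2\,e^{2pM}\,3^n\,\nu[g^2].
\]
\end{lem}

\begin{proof}
Let $E$ be one of the events, and let $P$ be the projection on constants in $L^2$ of its block. We have $\norm{\One_E\varphi}^2\le2p\norm{P\varphi}^2+2\norm{(1-P)\varphi}^2$. Hence, as operators,
\[
0\le1+\One_E\le(1+2p)\big(P+3(1-P)\big).
\]
Such inequalities are preserved by tensor products. The product of the operators $P+3(1-P)$ multiplies $\xi_S$ by $3$ for each of the blocks that meet $S$, and there are at most $n$ of these. In the tagged case, fix $X$ and discard the block containing it, which costs a factor $2$.
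\end{proof}

From now on $n$ is large. We write $n^{-\infty}$ for a quantity that tends to $0$ faster than any power of $n$, uniformly in $\rho$ and $g$. Choose $h$ with $\log^2n\le2^h<2\log^2n$, and use the blocks of level $h$. Then
\[
L=L_h=n^{o(1)},\qquad L\to\infty,\qquad K=K_h\le n^{o(1)},\qquad p=e^{-2^h}=n^{-\infty}.
\]
Set
\[
R=n^3,\qquad I_s=[0,sR)^d,\qquad\Lambda=B_{[-R,5R)^d},\qquad U_j=j+e_1+[0,n)^d.
\]
Let $Y$ be the number of bad blocks in $I_4$. Call a block \emph{light} if its density of particles is at most $\rho_*$. Let $Z$ be the event that either $Y>4n$, or for some $j\in I_3$ fewer than half of the blocks in $U_j$ are light.

\begin{claim}\label{claim:Z}
If $g$ has degree at most $n$, then $\nu[\One_Zg^2]\le e^{-n}\nu[g^2]$.
\end{claim}

\begin{proof}
By Chebyshev's inequality, a block fails to be light with probability $o(1)$. Lemma \ref{lem:rare} therefore bounds the ratio of the two integrals by
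\[
2e^{2p(4R)^d}3^n2^{-4n}+2(3R)^de^{o(n^d)}3^n2^{-n^d/2}.
\]
Since $d\ge2$, this is smaller than $e^{-n}$ for large $n$.
\end{proof}

\subsection{The cost of a bad block}

\begin{lem}\label{lem:hardy}
Let $E$ be the event that $I_2$ contains a bad block. For all $g\in L^2(\nu)$,
\[
\nu[\One_{E\setminus Z}\,g^2]\le n^{o(1)}\en_\Lambda(g)+n^{-\infty}\nu[g^2].
\]
\end{lem}

\begin{rem}
Although a bad block may be buried deep in a jammed region, that region has a corner where the dynamics can act. A similar use of extremal sites appears in \cite{MT} for non-conservative models. The additional difficulty here is that the whole neighborhood of the corner may lack vacancies, so they have to be imported. We do this by permuting good blocks only. The bad block then stays in place during the transport and identifies the corner on which we are working, so no edge is overcounted.
\end{rem}

We use the moving particle lemma for the interchange process, due to Chen \cite[Section 3]{Che} and based on the octopus inequality \cite{CLR}. It states that for a finite connected graph $U$, vertices $i,i'$, and any function $\varphi$ on the permutations of $U$,
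\begin{equation}\label{eq:mpl}
\sum_\sigma\big(\varphi((i\,i')\sigma)-\varphi(\sigma)\big)^2\le R_{\mathrm{eff}}(i,i')\sum_{l\sim l'}\sum_\sigma\big(\varphi((l\,l')\sigma)-\varphi(\sigma)\big)^2.
\end{equation}
Here $R_{\mathrm{eff}}$ is the effective resistance for unit conductances. In a cube of side $n$ and dimension $d\ge2$ it is at most $C\log n$.

\begin{proof}[Proof of Lemma \ref{lem:hardy}]
Say that $j$ is \emph{exposed} if it is bad and all other blocks of $j+[0,n+2]^d$ are good. On $E\setminus Z$ there is an exposed block in $I_3$. To find it, start from a bad block of $I_2$, and as long as the current block $j$ is not exposed, move to another bad block of $j+[0,n+2]^d$. No block is visited twice. Since $Y\le4n$ and $4n(n+2)<R$, we stop before leaving $I_3$.

For $j\in I_3$, let $E_j$ be the event that $j$ is the lexicographically first exposed block of $I_3$. These events are disjoint, and depend only on the set of bad blocks. On $E_j$ the blocks of $U_j$ are good, so $E_j$ is invariant under permutations of these blocks. Moreover,
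\begin{equation}\label{eq:collars}
E_j\subseteq G_i^+\qquad\text{for all }i\in U_j\cup\{j\}.
\end{equation}

Write $j'=j+e_1$, and let $(i\,i')$ denote the swap of $B_i$ and $B_{i'}$. Outside $Z$ at least half of the blocks of $U_j$ are light. Swapping a light block with $j'$ and changing variables, we obtain
\begin{align}
\nu[\One_{E_j\setminus Z}\,g^2]&\le\frac2{n^d}\sum_{i\in U_j}\nu[\One_{E_j}\One_{i\text{ light}}\,g^2]\nonumber\\
&\le\frac4{n^d}\sum_{i\in U_j}\nu\big[\One_{E_j}(\nabla_{(i\,j')}g)^2\big]+4\,\nu[\One_{E_j}\One_{j'\text{ light}}\,g^2].\label{eq:twoterms}
\end{align}

For the first term, apply \eqref{eq:mpl} to $\varphi(\sigma)=g(\sigma\eta)$, where $\sigma$ permutes the blocks of $U_j$, and integrate over $\eta\in E_j$. This bounds the term by
\[
C\log n\sum_{\alpha}\ \sum_{l:\ l,\,l+e_\alpha\in U_j}\nu\big[\One_{E_j}(\nabla_{(l\ l+e_\alpha)}g)^2\big].
\]
By \eqref{eq:collars} and the disjointness of the $E_j$, the sum over $j$ is at most
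\[
C\log n\sum_{\alpha}\sum_{l\in I_4}\nu\big[\One_{G_l^+}(\nabla_{(l\ l+e_\alpha)}g)^2\big]\le CK\log n\ \en_\Lambda(g).
\]
Here we used \eqref{eq:move}, and that an edge belongs to at most $7^d$ of the boxes $W_l$.

For the second term of \eqref{eq:twoterms}, let $\Pi_j$ be the average over all permutations of the sites of $B_j\cup B_{j'}$. Let $H_j$ be the event that $j$ is bad and $j'$ is light. By \eqref{eq:collars}, Jensen's inequality and \eqref{eq:move},
\begin{align*}
\nu[\One_{E_j}\One_{j'\text{ light}}\,g^2]&\le2\nu\big[\One_{G_j^+}(g-\Pi_jg)^2\big]+2\nu\big[\One_{H_j}(\Pi_jg)^2\big]\\
&\le2K\en_{W_j}(g)+2\norm{\Pi_j\One_{H_j}}_\infty\nu[g^2].
\end{align*}
The function $\Pi_j\One_{H_j}$ vanishes unless the density $\hat\rho$ in $B_j\cup B_{j'}$ is at most $\rho_1$. In that case it is bounded by the probability that $j$ is bad under $\mu_{\hat\rho}$, conditioned on having $2L^d\hat\rho$ particles in the two blocks. This is the most likely number of particles, so the conditioning event has probability at least $1/(2L^d+1)$. Hence
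\[
\norm{\Pi_j\One_{H_j}}_\infty\le(2L^d+1)p=n^{-\infty}.
\]
Summing over the polynomially many $j\in I_3$ proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{prop:comp}}

Let $g$ have degree at most $n$. If $x\in B_i$ with $i\in I_1$, the edge $b=(x,x+e_\alpha)$ lies in $V_i$. The exchange along $b$ preserves $G_i^+$, so
\[
\nu[(\nabla_bg)^2]\le K\en_{W_i}(g)+4\nu\big[(1-\One_{G_i^+})g^2\big].
\]
The number of $i\in I_1$ for which $G_i^+$ fails is at most $3^dY\One_E$, and
\[
Y\One_E\le4n\One_{E\setminus Z}+(4R)^d\One_Z.
\]
Summing over $x$ and $\alpha$, and using Claim \ref{claim:Z} and Lemma \ref{lem:hardy}, we find
\begin{equation}\label{eq:local}
\sum_{x\in B_{I_1}}\sum_\alpha\nu[(\nabla_{x,x+e_\alpha}g)^2]\le n^{1+o(1)}\en_\Lambda(g)+n^{-\infty}\nu[g^2].
\end{equation}

Now let $u=t\omega+\grad f$ be as in the proposition. For a large enough finite set $S$, the function
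\[
g_0=\sum_{x\in S}\big(t\,(a\cdot x)\zeta_x+\tau_xf\big)
\]
satisfies $\nabla_{x,x+e_\alpha}g_0=\tau_xu_\alpha$ on all edges of $\Lambda$. Let $g$ be $g_0$ minus its average over the permutations of $\Lambda$. Then $g$ has degree at most $n$ and the same gradients in $\Lambda$. By Observation \ref{obs:path}, $\nu[g^2]\le|\Lambda|^4\norm u^2$. Thus \eqref{eq:local} gives
\[
6^{-d}|\Lambda|\norm u^2\le n^{1+o(1)}|\Lambda|\,Q(u)+n^{-\infty}|\Lambda|^4\norm u^2.
\]
Since $|\Lambda|$ is polynomial in $n$, the last term is absorbed by the left hand side for large $n$. The inequality for large $n$ implies it for the remaining values, and we may replace $\kappa_n$ by $\max_{l\le n}\kappa_l$. \qed

\section{Proof of the smoothness}

The argument is the same in the bulk case and in the tagged case. We fix $\rho_0<1$ and $\gamma\in(0,1/2)$.

\subsection{A Hilbert space that does not depend on the density}

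Following \cite{LOV}, we write $\rho=\sin^2\theta$ and identify a field with its coefficients in the orthonormal basis. In these coordinates $\omega$ and the operator $\grad$ do not depend on $\theta$. Neither does the space
\[
\cP_n=\overline{\{\grad f:f\text{ local, of degree at most }n\}}.
\]
Let $u^{[j]}$ be the component of degree $j$ of a field $u$. For $w:\nn\to\rr$ we write $wu=\sum_jw(j)u^{[j]}$. Since $\grad$ preserves the degree, $w$ maps $\cP_M$ into itself, and into $\cP_n$ if it vanishes above $n$.

The field $\omega$ is homogeneous of degree $j_0$, where $j_0=1$ in the bulk case and $j_0=0$ in the tagged case. A local function which is homogeneous of degree $j_0$ is a combination of the $\zeta_x$, and $\grad\zeta_x=0$. Hence $\omega$ is orthogonal to every $\cP_n$. Note also that $\norm\omega^2=2$.

The density appears only in the rates. For $x\notin S$, multiplication by $\eta(x)$ acts on the pair $\xi_S,\xi_{S\cup\{x\}}$ by the matrix
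\[
\begin{pmatrix}\sin^2\theta&\sin\theta\cos\theta\\ \sin\theta\cos\theta&\cos^2\theta\end{pmatrix}.
\]
In the tagged case this holds when $X\ne x$, and $\eta(x)$ acts as the identity when $X=x$. Let $\Gamma(\theta)$ be the operator that multiplies each $u_\alpha$ by $\sqrt{\cb_{0,e_\alpha}}$. This function is a polynomial in finitely many occupation variables, so $\Gamma$ is a trigonometric polynomial whose coefficients are bounded operators. In particular it is defined for all complex $\theta$. For real $\theta$ we put
\[
Q_\theta(u,v)=\langle\Gamma(\theta)u,\Gamma(\theta)v\rangle,\qquad Q_\theta(u)=Q_\theta(u,u).
\]
These forms are uniformly bounded, and there is $r$ such that $Q_\theta(u^{[i]},u^{[j]})=0$ when $|i-j|>r$.

Let $\theta_0=\arcsin\sqrt{\rho_0}$. Changing $\theta$ to $-\theta$ amounts to conjugating $\Gamma$ by the weight $(-1)^j$. Therefore Proposition \ref{prop:comp}, together with continuity at $\theta=0$, gives
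\begin{equation}\label{eq:coercive}
\norm u^2\le\kappa_nQ_\theta(u)\qquad(u\in\rr\omega+\cP_n,\ |\theta|\le\theta_0).
\end{equation}
We may thus define
\[
F_n(\theta)=\min_{u\in\omega+\cP_n}Q_\theta(u),\qquad F(\theta)=\lim_{n\to\infty}F_n(\theta).
\]
These functions are even. For $\theta>0$ the coefficient \eqref{eq:var} at density $\sin^2\theta$ equals $F(\theta)/2$.

\subsection{Decay in the degree}

The next lemma is an Agmon estimate in which the degree plays the role of the distance. Weights depending on the degree are also used in \cite{SVY,LOV}.

\begin{lem}\label{lem:agmon}
Let $u\in\omega+\cP_M$ be the minimizer defining $F_M(\theta)$. Then
\[
\sum_je^{j^\gamma}\norm{u^{[j]}}^2\le C,
\]
where $C$ does not depend on $M\ge1$ or on $\theta\in[-\theta_0,\theta_0]$.
\end{lem}

\begin{proof}
Set $y_j=\norm{u^{[j]}}^2$. It vanishes for $j>M$, so all sums over $j$ below are finite. For any weight $w$,
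\[
Q_\theta(wu)=Q_\theta(u,w^2u)-\frac12\sum_{i,j}(w(i)-w(j))^2\,Q_\theta(u^{[i]},u^{[j]}).
\]
By minimality $Q_\theta(u,v)=0$ for $v\in\cP_M$. Since $w^2u-w(j_0)^2u\in\cP_M$, the first term equals $w(j_0)^2F_M(\theta)\le Cw(j_0)^2$. Write $w^*(j)=\max_{|i-j|\le r}|w(i)-w(j)|$. If $w$ vanishes above $n$, then \eqref{eq:coercive} yields
\begin{equation}\label{eq:cacc}
\sum_jw(j)^2y_j\le C\kappa_n\Big(w(j_0)^2+\sum_jw^*(j)^2y_j\Big).
\end{equation}

We first bound the low degrees. Let $S(n)=\sum_{j\le n}y_j$. Take $w$ equal to $1$ on $[0,n]$, equal to $0$ from $2n$ on, and linear in between. For $n\ge r$ we get
\[
S(n)\le C\kappa_{2n}\big(1+n^{-2}S(3n)\big).
\]
Choose $n_0\ge r$ such that $C\kappa_{2n}\le n^2/18$ for $n\ge n_0$. For such $n$,
\[
\frac{S(n)}{n^2}\le\frac1{18}+\frac12\,\frac{S(3n)}{(3n)^2}.
\]
Taking the supremum over $n\ge n_0$, which is finite, we conclude that
\begin{equation}\label{eq:low}
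S(n)\le n^2\qquad(n\ge n_0).
\end{equation}

Next, for a large integer $t$, take $w_t(j)=(1-|j^\gamma-t|)_+$. This weight vanishes at $j_0$ and above $n_t=\lceil(t+1)^{1/\gamma}\rceil$, and
\[
w_t^*(j)\le Cn_t^{\gamma-1}\One_{|j^\gamma-t|\le2}.
\]
So \eqref{eq:cacc} reads
\[
\sum_jw_t(j)^2y_j\le\delta_t\sum_{j:\,|j^\gamma-t|\le2}y_j,\qquad\delta_t=C\kappa_{n_t}n_t^{2\gamma-2}.
\]
Since $\gamma<1/2$, we have $\delta_t\to0$. Multiply by $e^t$ and sum over $t\ge t_0$. When $j^\gamma\ge t_0$, the integer $t$ nearest to $j^\gamma$ satisfies $t\ge t_0$ and $w_t(j)\ge1/2$. Thus
\[
\sum_{j:\,j^\gamma\ge t_0}e^{j^\gamma}y_j\le C\sup_{t\ge t_0}\delta_t\ \sum_je^{j^\gamma}y_j.
\]
Fix $t_0$ so that the factor on the right is at most $1/2$. The terms with $j^\gamma<t_0$ are bounded by \eqref{eq:low}, and the lemma follows.
\end{proof}

For $1\le n\le M$ and $u$ as in the lemma, let $v=\sum_{j>n}u^{[j]}\in\cP_M$. Then
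\[
F_n(\theta)\le Q_\theta(u-v)=F_M(\theta)+Q_\theta(v).
\]
Letting $M\to\infty$ we obtain
\begin{equation}\label{eq:approx}
0\le F_n(\theta)-F(\theta)\le Ce^{-n^\gamma}\qquad(|\theta|\le\theta_0).
\end{equation}
This is the last assertion of Theorem \ref{thm:smooth}. It also gives the positivity. Indeed, $F_n\ge2/\kappa_n$ by \eqref{eq:coercive} and the orthogonality of $\omega$ and $\cP_n$, and $2/\kappa_n>Ce^{-n^\gamma}$ for large $n$.

\subsection{Analytic continuation of the approximations}

\begin{lem}\label{lem:holo}
There exist $c,C>0$ such that, for all $n\ge1$ and $|\theta|\le\theta_0$, the function $F_n$ extends holomorphically to the disc $|z-\theta|<c\kappa_n^{-1/2}$, and is bounded there by $C$.
\end{lem}

\begin{proof}
Equip $\cP_n$ with the scalar product $Q_\theta$ and the norm $|v|_\theta=\norm{\Gamma(\theta)v}$. By \eqref{eq:coercive} this is a Hilbert space. We complexify it, extending all scalar products bilinearly. If $c$ is small, then in the disc
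\[
\norm{(\Gamma(z)-\Gamma(\theta))v}\le C|z-\theta|\,\kappa_n^{1/2}|v|_\theta\le\tfrac14|v|_\theta.
\]
Define an operator $H(z)$ on $\cP_n$ and a vector $\psi(z)\in\cP_n$ by
\[
Q_\theta(H(z)v,v')=\langle\Gamma(z)v,\Gamma(z)v'\rangle,\qquad Q_\theta(\psi(z),v')=\langle\Gamma(z)\omega,\Gamma(z)v'\rangle.
\]
Both are holomorphic in $z$. In the norm $|\cdot|_\theta$, the vector $\psi(z)$ is bounded by $C$ and the operator $H(z)-1$ is bounded by $9/16$. Hence
\[
\langle\Gamma(z)\omega,\Gamma(z)\omega\rangle-Q_\theta\big(\psi(z),H(z)^{-1}\psi(z)\big)
\]
is holomorphic and bounded by $C$. For real $z$, completing the square shows that it equals $F_n(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
It remains to bound the derivatives. Fix $\theta_1<\theta_0$ and $|\theta|\le\theta_1$, and let $\Delta_n=F_n-F_{n+1}$. Since $\kappa_{n+1}^{1/2}\le Cn^{1-\gamma}$, Lemma \ref{lem:holo} shows that $\Delta_n$ is holomorphic and bounded by $C$ in the disc of radius $cn^{\gamma-1}$ around $\theta$. We take $c$ small enough for the real diameter of this disc to lie in $[-\theta_0,\theta_0]$. On the diameter $|\Delta_n|\le Ce^{-n^\gamma}$, by \eqref{eq:approx}.

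In each half disc, the harmonic measure of the diameter is bounded below by an absolute constant at all points within half the radius of $\theta$. As $\log|\Delta_n|$ is subharmonic, $|\Delta_n|\le Ce^{-cn^\gamma}$ on the disc of half the radius. Cauchy's inequalities then give
\[
\sum_{n\ge1}|\partial_\theta^m\Delta_n(\theta)|\le C^{m+1}m!\sum_{n\ge1}n^{(1-\gamma)m}e^{-cn^\gamma}\le C_1^{m+1}(m!)^{1/\gamma},
\]
and the series converges uniformly in $\theta$. Hence $F=F_1-\sum_n\Delta_n$ is smooth, and its derivatives obey a bound of the same form.

Since $\theta_1<\theta_0<\pi/2$ and $\gamma<1/2$ are arbitrary, $F$ belongs to the Gevrey class of order $\beta$ on $(-\pi/2,\pi/2)$ for every $\beta>2$. This class is stable under analytic changes of variable, and $\rho\mapsto\arcsin\sqrt\rho$ is analytic on $(0,1)$, which proves \eqref{eq:gevrey}. Finally, $y\mapsto F(\arcsin y)$ is smooth and even. By Whitney's theorem \cite{Whi} it is a smooth function of $y^2=\rho$, up to and including $\rho=0$.
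\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first point follows from Theorem \ref{thm:smooth} and Proposition \ref{prop:KA} below. For the second, differentiate the inequalities of Theorem \ref{thm:mono} at $\rho=\rho'$. The resulting bounds are negative because $D_s>0$ and $0<D\le\mu_\rho[c_{0,e_1}]<1$.

For the third point, the soft rates are larger than the hard ones, so $D^{(\varepsilon)}\ge D$. Using the minimizer $u$ of Lemma \ref{lem:agmon} as a competitor for the soft model gives
\[
2D^{(\varepsilon)}\le F_M+\varepsilon\norm u^2\le F_M+C\varepsilon,
\]
and we let $M\to\infty$. Next, \eqref{eq:comp} holds for the soft rates with the same $\kappa_n$. Apart from $\kappa_n$, the estimates of this section depend on the model only through the range and the maximum of the rates. So each derivative of $D^{(\varepsilon)}$ is bounded on compact subsets of $(0,1)$, uniformly in $\varepsilon$. The convergence of the derivatives follows by the Arzel\`a--Ascoli theorem.
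\end{proof}

\section{Further problems}

\begin{itemize}
\item Are $D$ and $D_s$ analytic on $(0,1)$? Our proof does not decide this. Large jammed regions are rare but long lived, and could produce Griffiths singularities, which are invisible at every finite order.
\item Our estimates are not uniform as $\rho\to1$, where $D$ vanishes faster than any power of $1-\rho$ \cite{Sha}. Do all its derivatives tend to $0$ there?
\item By Theorem \ref{thm:mono}, in a monotone KCLG the densities with $D(\rho)>0$ form an interval $(0,\rho_c)$ or $(0,\rho_c]$. For which models with $\rho_c<1$ is $D$ smooth below $\rho_c$?
\end{itemize}

\appendix

\section{The corner condition in the Kob-Andersen model}\label{sec:appendix}

\begin{prop}\label{prop:KA}
The KA model satisfies the corner condition for all $2\le k\le d$.
\end{prop}

The rates decrease with $k$, so we may assume $k=d$. A cube is \emph{frameable} if all sites of its inner boundary can be emptied simultaneously by legal exchanges inside the cube, when the sites outside it are regarded as occupied. We use the following result of \cite{TBF} and \cite[Lemma 3.4]{CMRT}, stated in this form in \cite[Section 3]{BT}: \emph{for every $\rho<1$, the $\mu_\rho$-probability that a cube of side $\ell$ is frameable tends to $1$ as $\ell\to\infty$.} Removing particles preserves frameability, so the convergence is uniform on $[0,\rho_1]$.

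\begin{observation}\label{obs:alone}
A particle which is alone in a box whose sides are all at least $2$ can be brought to any site of the box by legal exchanges inside it. Indeed, every site has at least $d$ neighbors in the box.
\end{observation}

\begin{proof}[Proof of Proposition \ref{prop:KA}]
Take $L=2\ell$, and call a block good if the $2^d$ cubes of side $\ell$ that tile it are frameable. For large $\ell$ the first point of Definition \ref{def:corner} holds. By reflection, it suffices to check the second point for $\eta\in G_0^+$. Let $b=(x,y)$ be an edge of $V_0=[0,2L)^d$, with $y=x+e_\alpha$. We now use down-sets of sites rather than of blocks.

First, empty the boundaries of all the small cubes in the collar. Let $s=2L+\ell-1$. The band of $[0,s)^d$ consists of the sites of $\nn^d$ whose largest coordinate is $s$ or $s+1$. Each of them lies on the boundary of one of these cubes, so the band is empty.

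Second, slide the band. Suppose that $\partial A$ is empty and $z$ is maximal in $A$. If $z$ is occupied, its particle is alone in $z+\{0,1,2\}^d$, and we move it to $z+2\dg$. In either case the band of $A\setminus\{z\}$ is then empty, by Observation \ref{obs:band}. Continue until $A=[0,y]$. The cube $x+\{0,1,2\}^d$ is now empty, except possibly at $x$ and $y$.

Third, exchange the contents of $x$ and $y$. If at most one of them is occupied, use Observation \ref{obs:alone}. If both are, which matters only when one carries the tag, choose $\alpha'\ne\alpha$ and write $(i,j)$ for the site $x+ie_\alpha+je_{\alpha'}$. Perform the moves
\[
(1,0)\to(2,0),\quad(0,0)\to(0,2),\quad(2,0)\to(0,0),\quad(0,2)\to(2,2),\quad(2,2)\to(1,0).
\]
In each of them the resting particle lies on a face of the cube that contains neither the starting point nor the destination. Observation \ref{obs:alone} applies to the cube with that face removed.

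The moves of the first two stages neither touch $x$ and $y$ nor rely on their contents. We can therefore undo them in reverse order, and we arrive at $\eta^b$.
\end{proof}

\end{document}
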